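# A Local Search Approach to Directed Tree Augmentation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Directed Tree Augmentation problem, we are given an oriented tree and directed links with costs. We want a cheapest set of links that crosses the fundamental cut of every tree arc in the opposite direction. Splitting each link in two gives a 2-approximation, and a $(7/4+\varepsilon)$-approximation is known when all costs lie within a constant factor of each other (*M. Neuwohner, O. Silina and M. Zlatin, 2025*).

Can the factor 2 be beaten for arbitrary costs?

We show that it can. Non-oblivious local search with the harmonic potential gives an $(11/6+\varepsilon)$-approximation, and a flatter potential gives $5/3+\varepsilon$. Allowing a wider move, computed by network flows, improves this to $3/2+\varepsilon$. All three bounds hold for arbitrary costs, and the last two improve on the previous bound for bounded costs as well.

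## 1 Introduction

Tree augmentation is one of the basic problems of network design. In *Weighted Directed Tree Augmentation* (WDTAP), the input is an oriented tree and a set of directed *links* with nonnegative costs $c(\ell)$. A link covers a tree arc if it crosses the arc's fundamental cut in the opposite direction. The goal is to cover all arcs at minimum cost. Neuwohner, Silina and Zlatin [NSZ25] introduced the problem, and observed that it captures covering a cross-free set family by directed edges.

A 2-approximation is easy: root the tree, split each link at the highest vertex of its tree path, and solve the resulting problem exactly. For undirected links, the same factor [FJ81] stood for four decades. It was beaten first for bounded costs [Adj19, FGKS18, GKZ18], and then for arbitrary costs [TZ21, TZ22, CDKS26]. For directed links, [NSZ25] obtain $7/4+\varepsilon$ when the ratio of the largest to the smallest cost is bounded by a constant. To our knowledge, 2 has remained the best factor for arbitrary costs.

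Can local search help? A link does two jobs, one on its way up the tree and one on its way down, and a move that takes over only one of them saves no cost. *Non-oblivious* local search [KMSV98] rewards such partial progress through a potential function. Traub and Zenklusen [TZ22] used a harmonic potential in this way for undirected tree augmentation. Gupta, Lee and Li [GLL23] developed the approach for Set Cover. They also observed that a move removing several elements of one set gains more than the basic analysis counts, so wider moves permit a flatter potential and a better ratio. We use both of their ideas.

**Theorem 1.1.** *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time non-oblivious local search algorithm that gives a $(5/3+\varepsilon)$-approximation for WDTAP with arbitrary costs.*

The undirected analysis arranges the optimal links in a dependency forest [CN13, TZ21]. A directed link can depend on two higher links, one for each direction, so that argument does not apply as it stands. Our main technical step is a structure lemma that cuts links into at most three pieces, along boundaries that depend on their cost. It yields two families of test moves with complementary strengths.

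The lemma can be viewed as a version, for all cost scales at once, of the decompositions into small subtrees used for bounded costs [Adj19, GKZ18, NSZ25]. Its proof also uses heavy paths [ST83] and shifting [HM85].

We then take the trade-off between width and potential to its end.

**Theorem 1.2.** *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time $(3/2+\varepsilon)$-approximation for WDTAP with arbitrary costs.*

Here both test moves replace the entire solution. The potential therefore flattens to the cost itself, and no iteration is needed. Playing a dynamic program against an integral polyhedron in this way follows the bounded-cost algorithms of [FGKS18, NSZ25].

Sections 2, 3 and 4 prove the factors $11/6$, $5/3$ and $3/2$. Section 5 gives the implementation, and Appendix A proves the structure lemma. The exponent of the running time depends on $\varepsilon$, and we make no attempt to optimize it.

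## 2 Directed Tree Augmentation

Root the tree. By inserting dummy edges, we may assume that the root has one incident edge, and that every edge has at most two *children* (the edges immediately below it).

An *element* is a pair $(e,\sigma)$ of an edge and a direction $\sigma\in\{\uparrow,\downarrow\}$. A link $(s,t)$ covers $(e,\sigma)$ if the tree path from $s$ to $t$ traverses $e$ in direction $\sigma$. Each input arc asks for one element to be covered. For every other element, we add a zero-cost link covering only that element. The task is now to cover the set $U$ of all elements. We assume this is feasible, and write $\mathrm{OPT}$ for the optimal cost.

A path is *vertical* if it is part of a root-to-leaf path. A *segment* is a nonempty set of elements of one direction whose edges form a vertical path. The elements covered by a link form at most one segment per direction, called its *legs*. If a link has two legs, their top edges are siblings.

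Any family of segments can be made disjoint by *shortening*. Order the segments by the depth of their top edges, highest first, and give each element to the first segment containing it. A segment that loses an element also loses all its elements above that one. So what remains of it is a segment or is empty.

### 2.1 Pieces and Bundles

Fix an integer $m\ge100$, and let $\eta=1/m$ and $B=m^m$. A *layout* consists of the following.

- A grid $\Gamma=\{m^iB^j: j\in\mathbb Z\}$, for some shift $i\in\{0,\dots,m-1\}$.
- A *heavy* child for each edge that has children. Joining each edge to its heavy child partitions the edges into vertical *heavy paths*.
- A label $\kappa(H)\in\Gamma\cup\{0\}$ for each heavy path $H$, such that labels never decrease toward the root.

The *class* $\hat c(\ell)$ of a link is the smallest value in $\Gamma\cup\{0\}$ that is at least $c(\ell)$. Thus $\hat c(\ell)\le Bc(\ell)$. The link is *safe* if $c(\ell)\le\eta\,\hat c(\ell)$.

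Let $S_g$ be the union of the heavy paths with label at least $g$. This set is closed under taking parents, and it shrinks as $g$ grows. A *$g$-gate* is an edge outside $S_g$ whose parent is in $S_g$.

A *piece* of a link of class $g$ is a segment of one of its legs that either avoids $S_g$ or lies within one heavy path. Every subsegment of a piece is again a piece. We use three facts repeatedly.

- **(G1)** A vertical path contains at most one $g$-gate.
- **(G2)** If a piece of $\ell$ contains a $g$-gate and its parent, then $c(\ell)>g$.
- **(G3)** The grid values that are at most $x$ sum to at most $2x$.

For (G2), the two edges lie on different heavy paths, so the piece avoids $S_{\hat c(\ell)}$. It meets $S_g$, so $\hat c(\ell)>g$, and hence $c(\ell)>g$.

Consider a link of class $g$. Call it *inner* if its legs avoid $S_g$, and *outer* otherwise. The part of a leg outside $S_g$, if nonempty, is a *foot*. The top edge of each foot of an outer link is a $g$-gate. This is clear if the leg meets $S_g$. If it does not, the other leg does, so the common parent of the two top edges is in $S_g$.

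If a leg of an outer link has a heavy child as its top edge, its intersection with that edge's heavy path is the link's *stem*. There is at most one stem, since two siblings cannot both be heavy. Feet and stems are pieces.

A *bundle* $b$ is a link together with one, two or three of its pieces. Its size $|b|$ is the number of pieces, and its cost $c(b)$ is that of the link. A bundle of size one is a *single*. To *dissolve* a bundle is to replace it by one single for each piece.

The *span* of a bundle is the shortest tree path containing its pieces. A collection of bundles has *width* at most $p$ if each edge lies in at most $p$ spans. It is a *cover* if its pieces contain all of $U$. A link is paid for once for every bundle that uses it.

**Lemma 2.1 (Structure).** *There is a constant $p=p(m)$ for which the following holds. In polynomial time we can compute $m$ layouts, one of which admits a cover $\mathcal G=\mathcal S\cup\mathcal X\cup\mathcal I\cup\mathcal E$ of cost at most $(1+100\eta)\mathrm{OPT}$, where*

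1. *$\mathcal S$ consists of singles;*
2. *each bundle of $\mathcal X$ consists of the two feet of a safe outer link;*
3. *each bundle of $\mathcal I$ consists of the two legs of an inner link;*
4. *each bundle of $\mathcal E$ consists of the stem and one or two feet of a safe outer link;*
5. *$\mathcal I\cup\mathcal E$ has width at most $p-3$.*

We prove this in Appendix A. Our algorithms try all $m$ layouts and return the best solution, so we fix the good layout and its cover $\mathcal G$. We call any bundle of the form in item 2 a *cross bundle*.

### 2.2 A Local Search with the Harmonic Potential

The algorithm maintains a cover $\mathcal F$ whose pieces partition $U$. Given $1=f_1\ge f_2\ge f_3\ge0$, let $F_t=f_1+\dots+f_t$ and
$$\Phi(\mathcal F)=\sum_{b\in\mathcal F}F_{|b|}\,c(b).$$
The choice $f_t=1/t$ is Rosenthal's potential [Ros73]. The local moves are:

> Choose a collection of width at most $p$. Delete every current piece that it covers entirely, and add the collection. Shorten the pieces to restore a partition, and discard bundles with no pieces left.

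Shortening never increases $\Phi$. We call $\mathcal F$ a *local optimum* if no move decreases $\Phi$.

**Lemma 2.2 (Test Moves).** *Every local optimum $\mathcal F$ satisfies*
$$\sum_{b\in\mathcal F}F_{|b|}\,c(b)\le c(\mathcal S)+2c(\mathcal X)+F_2\,c(\mathcal I)+F_3\,c(\mathcal E),\tag{1}$$
$$\sum_{b\in\mathcal F}|b|f_{|b|}\,c(b)\le c(\mathcal S)+F_2\,c(\mathcal X)+2c(\mathcal I)+F_3\,c(\mathcal E)+18\eta\,c(\mathcal F).\tag{2}$$

*Proof.* For (1), dissolve the bundles of $\mathcal X$, and shorten all singles of the resulting cover against each other. These singles now have width at most 2, so the whole cover has width at most $p$. Adding it deletes all of $\mathcal F$, and its potential is at most the right side of (1).

For (2) we use many smaller moves. For each piece $Q$ of $\mathcal F$, fix an inclusion-minimal family of pieces of $\mathcal G$ that covers $Q$. Exactly one of them contains the top element of $Q$. Call it the *head* of $Q$, and call the others its *followers*.

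The top elements of these followers are distinct, and they lie in $Q$ strictly below its top. Since $\mathcal F$ is a partition, each piece of $\mathcal G$ follows at most one $Q$.

Call a bundle of $\mathcal X\cup\mathcal E$ *bad* if one of its feet is a follower. Suppose that it has class $g$ and that the foot follows $Q$. Then $Q$ contains a $g$-gate and its parent, so the bundle $b\in\mathcal F$ holding $Q$ has $c(b)>g$ by (G2). By (G1), at most one such foot of each class follows $Q$, and by safety its bundle costs at most $\eta g$. By (G3), the bad bundles charged to $Q$ cost at most $2\eta\,c(b)$. Hence all bad bundles together cost at most $6\eta\,c(\mathcal F)$.

Dissolve the bad bundles and the bundles of $\mathcal I$. The resulting cover $\mathcal G'$ has potential at most the right side of (2). In $\mathcal G'$, a follower is either the piece of a single or the stem of a bundle of $\mathcal E$. So each bundle has at most one follower, and that follower contains a highest edge of the bundle.

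Let each bundle with a follower point to the bundle holding the corresponding head. That bundle reaches strictly higher, so the pointers form a forest on $\mathcal G'$. Cross bundles have no followers and can only be roots.

Each tree of this forest thus consists of at most one cross bundle, some bundles of $\mathcal E$, and singles. After shortening its singles against each other, it has width at most $1+(p-3)+2=p$. These trees are our test moves.

Every piece $Q$ of $\mathcal F$ is covered by the tree containing its head. Deleting $j$ pieces of a bundle $b$ of size $t$ lowers the potential by
$$(F_t-F_{t-j})\,c(b)\ge j f_t\,c(b),$$
where $F_0=0$. Over all test moves, the deletions therefore gain at least the left side of (2), while the additions cost at most $\Phi(\mathcal G')$. No test move is improving, so (2) follows. ∎

**Theorem 2.3 (Harmonic Potential).** *With $f_t=1/t$, every local optimum costs at most $(11/6+O(\eta))\mathrm{OPT}$.*

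*Proof.* Both left sides in Lemma 2.2 are at least $c(\mathcal F)$. Averaging the two inequalities gives
$$(1-9\eta)\,c(\mathcal F)\le c(\mathcal S)+\tfrac74c(\mathcal X)+\tfrac74c(\mathcal I)+\tfrac{11}6c(\mathcal E)\le\tfrac{11}6c(\mathcal G).\qquad∎$$

## 3 An Improvement Using a Flatter Potential

The last proof wastes something. The move behind (1) deletes all pieces of a bundle at once and gains $F_{|b|}c(b)$, but we counted only $c(b)$. Following [GLL23], we spend this surplus on lowering the potential.

In the average of (1) and (2), a current bundle of size $t$ has coefficient $(F_t+tf_t)/2$. We only need this to be 1. Solving for $t=2$ and then $t=3$ gives
$$(f_1,f_2,f_3)=\left(1,\tfrac13,\tfrac16\right),\qquad(F_1,F_2,F_3)=\left(1,\tfrac43,\tfrac32\right).\tag{3}$$

**Theorem 3.1 (Flatter Potential).** *With the potential (3), every local optimum satisfies*
$$c(\mathcal F)\le\frac53\cdot\frac{1+100\eta}{1-9\eta}\,\mathrm{OPT}.$$

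*Proof.* Averaging (1) and (2) now gives
$$(1-9\eta)\,c(\mathcal F)\le c(\mathcal S)+\tfrac53c(\mathcal X)+\tfrac53c(\mathcal I)+\tfrac32c(\mathcal E)\le\tfrac53c(\mathcal G).\qquad∎$$

## 4 Further Improvements: Moves of Unbounded Width

Each test move so far contains at most one cross bundle. We now show how to optimize over all cross bundles together, although such a collection can have unbounded width.

**Lemma 4.1 (Flow Move).** *In polynomial time we can find a cover whose cost is at most $1/(1-4\eta)$ times that of any cover consisting of singles and cross bundles.*

*Proof.* For a piece $P$, write $c(P)$ for the cost of its link. Define prices on the elements, from the bottom up, by
$$y(u)=\min\{\,c(P)-y(P\setminus\{u\}) : P\text{ is a piece with top element }u\,\}.$$
Then $y(P)\le c(P)$ for every piece. Since $P\setminus\{u\}$ is empty or a piece of the same link, we also have $y\ge0$. Every element is the top of a *tight* piece, one with $y(P)=c(P)$.

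**Choosing cross bundles.** For each class $g$, choose a collection $X_g$ of class-$g$ cross bundles that maximizes $y(R_g)-c(X_g)$, where $R_g$ is the union of their feet.

This is a flow problem. For each $g$-gate, take two copies of the subtree formed by the gate and the edges below it, one copy per direction. Direct the $\uparrow$-copies away from their tops, which we join to a source. Direct the $\downarrow$-copies toward their tops, which we join to a sink. Represent each element $u$ by two parallel arcs: one of capacity 1 and profit $y(u)$, and one of infinite capacity and no profit. For each cross bundle, add an arc of capacity 1 from the bottom of its $\uparrow$-foot to the bottom of its $\downarrow$-foot, at the bundle's cost.

The network is acyclic, and its source-sink paths trace exactly the cross bundles. So an integral flow of maximum net profit gives $X_g$.

**Completing the cover.** Let $X=\bigcup_gX_g$ and $R=\bigcup_gR_g$. While some element is uncovered, take a highest one, and add as a single a tight piece with that top element. The added pieces form a disjoint family $\mathcal P$. We output $X\cup\mathcal P$.

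**Bounding overlaps.** For any segment $P$ and class $g$, we claim that
$$y(P\cap R_g)\le\eta g.\tag{4}$$
Indeed, a foot of $X_g$ containing the lowest element of $P\cap R_g$ continues up to its gate, so it contains all of $P\cap R_g$. The price of this foot is at most its cost, which is at most $\eta g$ by safety.

Suppose $P\in\mathcal P$ meets $R_g$. Its top element is not in $R_g$, so it contains a $g$-gate and its parent. Then $g<c(P)$ by (G2). By (4) and (G3), we get $y(P\cap R)\le2\eta\,c(P)$. Since the pieces of $\mathcal P$ are tight and disjoint,
$$c(\mathcal P)\le y(U)-y(R)+2\eta\,c(\mathcal P).$$

Similarly, a foot $P$ of $X_g$ overlaps $\bigcup_{g'<g}R_{g'}$ in price at most $2\eta\,c(P)$. Hence $y(R)\ge\sum_gy(R_g)-4\eta\,c(X)$. Combining these bounds,
$$(1-4\eta)\big(c(X)+c(\mathcal P)\big)\le y(U)-\sum_g\big(y(R_g)-c(X_g)\big).\tag{5}$$

Now take any cover made of singles $\mathcal S'$ and, for each class $g$, cross bundles $X'_g$ with union $R'_g$. Then $y(U)\le c(\mathcal S')+\sum_gy(R'_g)$. By the choice of $X_g$, the right side of (5) is at most $c(\mathcal S')+\sum_gc(X'_g)$. ∎

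*Proof of Theorem 1.2.* Return the cheaper of two covers: the one from Lemma 4.1, and a cheapest cover of width at most $p$, which Section 5 shows how to find.

For the first, dissolve $\mathcal I$ and split each stem of $\mathcal E$ off as a single. This turns $\mathcal G$ into singles and cross bundles. So the first cover costs at most
$$\frac{c(\mathcal S)+c(\mathcal X)+2c(\mathcal I)+2c(\mathcal E)}{1-4\eta}.$$
By the construction used for (1), the second costs at most $c(\mathcal S)+2c(\mathcal X)+c(\mathcal I)+c(\mathcal E)$.

The average of the two bounds is at most $\frac32\cdot\frac{1+100\eta}{1-4\eta}\,\mathrm{OPT}$. Taking $m$ large enough proves the theorem. ∎

## 5 Implementation in Polynomial Time

We must search over exponentially many moves, and we must bound the number of iterations.

**Finding a move.** Give each piece of a current bundle $b$ the *reward* $f_{|b|}c(b)$. The *gain* of a collection is the total reward of the current pieces it covers, minus its own potential. A move lowers $\Phi$ by at least its gain, and the proof of (2) used only this estimate.

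We maximize the gain over collections of width at most $p$ by dynamic programming on the tree. A state at an edge $e$ lists the at most $p$ chosen bundles whose spans contain $e$. It also says, for each of the two current pieces through $e$, whether we claim its reward. The element at $e$ of a claimed piece must be covered by a listed bundle.

The states of the at most three edges at a vertex must agree. That is, a bundle listed at one of them must be listed at each of them that lies in its span, and a current piece must be claimed at all of its edges there or at none. Spans and pieces are connected, so agreeing states describe exactly a collection of width at most $p$, together with some current pieces that it covers.

We count each bundle and each reward once, at its highest vertex. There are polynomially many bundles, and hence $n^{O(p)}$ states for input size $n$.

If we drop the rewards and require every element to be covered, the same program finds a cover of width at most $p$ with minimum potential, or with minimum cost.

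**Bounding the iterations.** Start from such a cover of minimum potential, shortened to a partition. Then (1) holds initially, and it continues to hold as $\Phi$ decreases. Covering each element by its own single shows that initially $\Phi\le|U|\cdot\mathrm{OPT}$.

Make a move only if its gain exceeds $\eta\,\Phi(\mathcal F)/|U|$. Since $\Phi\ge\mathrm{OPT}$ throughout, we stop after $O(\eta^{-1}|U|\log|U|)$ moves.

In the proof of (2), at most $|U|$ test moves contain a head, and the others can be omitted. So at termination, (2) holds with an extra term $\eta\,\Phi(\mathcal F)\le2\eta\,c(\mathcal F)$. This replaces $1-9\eta$ by $1-10\eta$ in Theorem 3.1, and proves Theorem 1.1.

## A Proof of the Structure Lemma

We place weighted tokens on the tree to mark where expensive paths can lie. The set $S_g$ will contain every edge that has many tokens of scale $g$ below it. It will then have few heavy paths, while the subtrees outside it have few expensive branches.

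### A.1 Constructing the Layouts

Compute a cheapest cover of $U$ by individual legs, each priced at the cost of its link. This is the usual 2-approximation, found by a bottom-up dynamic program for each direction. Shorten it to a partition into *reference segments*, of total cost at most $2\,\mathrm{OPT}$.

Let $\omega(e)$ be the total cost of the reference segments with top edge $e$. Let $d(e)$ be the largest $\omega$-weight of a vertical path with top edge $e$. Partition the edges into vertical paths by joining each edge to a child with the largest $d$-value. Place tokens as follows:

- on the lowest edge of each of these paths, a token whose weight is the path's $\omega$-weight;
- on the lowest edge of each reference segment, a token whose weight is the segment's cost.

The tokens weigh at most $4\,\mathrm{OPT}$ in total. Each edge $e$ has a token of weight at least $d(e)$ on or below it.

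Now fix a shift, and hence a grid $\Gamma$. For $g\in\Gamma$, a *$g$-token* is a token of weight at least $\eta g/B$. An edge is *$g$-marked* if there is a $g$-token on or below it.

**Claim A.1.** *A segment whose top edge $e$ is not $g$-marked is covered by reference segments of total cost less than $2\eta g/B$.*

*Proof.* Consider the reference segments that meet it. Those whose top edge lies in it cost at most $d(e)<\eta g/B$ in total. There is at most one other, and it contains $e$. Its token lies on or below $e$, so it also costs less than $\eta g/B$. ∎

Let $K=B/\eta^2$. Define $\kappa(e)$ to be the largest $g\in\Gamma$ such that at least $K$ many $g$-tokens lie on or below $e$, or 0 if there is no such $g$. Make a child with the largest $\kappa$-value heavy. Label each heavy path with the $\kappa$-value of its top edge. This defines one layout for each shift. An edge outside $S_g$ has fewer than $K$ many $g$-tokens on or below it.

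**Claim A.2.** $\sum_H\kappa(H)\le8\eta\,\mathrm{OPT}$.

*Proof.* Fix $g\in\Gamma$. On each heavy path with label at least $g$, take the lowest edge $e$ with $\kappa(e)\ge g$. By the choice of heavy children, no child of $e$ has value at least $g$. So none of these edges is below another, and their number is at most $N_g/K$, where $N_g$ counts the $g$-tokens.

A token of weight $w$ is a $g$-token only for $g\le Bw/\eta$. By (G3),
$$\sum_H\kappa(H)\le\frac1K\sum_{g\in\Gamma}gN_g\le\frac{2B}{\eta K}\cdot4\,\mathrm{OPT}=8\eta\,\mathrm{OPT}.\qquad∎$$

### A.2 Constructing the Cover

Fix an optimal solution. A link with cost in $(m^{k-1},m^k]$ is unsafe exactly when $m^k\in\Gamma$, which happens for one shift. Zero-cost links are safe. So we can choose the shift such that the unsafe optimal links cost at most $\eta\,\mathrm{OPT}$. We transform the solution in four steps.

**Step 1: Prune the inner links.** Fix $g\in\Gamma$ and an element $u$. Consider the legs with top element $u$ that belong to two-legged inner optimal links of class $g$. Their $g$-marked edges form a subtree, possibly empty, outside $S_g$. This subtree has fewer than $K$ lowest edges, since each has its own $g$-token on or below it.

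Keep one leg through each lowest edge. The kept legs cover all marked parts of the legs under consideration. Discard every other leg, and cover its unmarked part by copies of reference segments, using Claim A.1.

Do this for all $g$ and $u$. A class-$g$ link costs more than $g/B$, so the copies cost at most $4\eta\,\mathrm{OPT}$ in total. We treat each copy as a link with one leg.

The inner links that still have two legs form $\mathcal I$, and those with one leg become singles. We claim:

$(\ast)$ *A root-to-leaf path shares edges with at most $2K^2$ class-$g$ bundles of $\mathcal I$.*

Indeed, such a bundle has a leg whose top edge $e$ is on the path and outside $S_g$, and the sibling of $e$ is $g$-marked. Let $e_0$ be the highest edge of the path outside $S_g$. The different edges $e\ne e_0$ of this kind give distinct $g$-tokens below $e_0$, so there are at most $K$ choices for $e$. For each choice, we kept fewer than $K$ legs per direction.

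**Step 2: Cut the outer links.** Cut each leg of an outer link of class $g$, including the copies, into its foot and its intersections with the heavy paths in $S_g$. Call these intersections *intervals*.

Keep all feet. Among the intervals of all classes together, keep an inclusion-minimal family covering the same elements. In each direction, every edge then lies in at most two kept intervals, and no two kept intervals have the same top edge or the same lowest edge.

At most two kept intervals contain the top edge of a heavy path $H$, and their links cost at most $\kappa(H)$ each. Buy these intervals as separate singles. By Claim A.2, this costs at most $16\eta\,\mathrm{OPT}$.

Any other kept interval starts at the top of its leg, with a heavy child, so it is its link's stem. Each outer link is thus left with its feet and possibly its stem.

For a copy, buy these pieces, at most two, as singles. This costs at most $8\eta\,\mathrm{OPT}$ in total. For an optimal link with any pieces left, form one bundle, and dissolve it if the link is unsafe. The remaining bundles of size at least two go to $\mathcal E$ if they have a stem, and to $\mathcal X$ otherwise.

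**Step 3: Make the bundles of $\mathcal E$ connected.** Consider a class-$g$ bundle of $\mathcal E$. Removing the stem from its link's tree path leaves at most two vertical paths, which we call *tails*. The top edge $e$ of a tail is not a heavy child, so it starts a heavy path. It is either a child of the stem's lowest edge or the sibling of the stem's top edge. By Step 2, each edge $e$ plays this role for at most four bundles.

Dissolve the bundle if a tail has its top edge $e$ in $S_g$. In that case its cost is at most $g\le\kappa(e)$. By Claim A.2, the bundles dissolved here cost at most $32\eta\,\mathrm{OPT}$.

In each surviving bundle the tails are exactly the feet, so its span is the union of its pieces. Also, by (G1), a root-to-leaf path shares edges with the feet of at most four surviving bundles of each class.

**Step 4: Bound the width.** Let $\mathcal T=\mathcal I\cup\mathcal E$, and recall that the legs of an inner link are its feet. The bundles of $\mathcal T$ come from distinct optimal links, so $c(\mathcal T)\le\mathrm{OPT}$. They have positive classes, since links of class 0 have no feet.

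By $(\ast)$ and Step 3, a vertical path shares edges with the feet of at most $K_0=2K^2+4$ bundles of $\mathcal T$ of any one class.

Let $K_1=4BK_0/\eta$. Call a class-$g$ bundle of $\mathcal T$ *crowded* if its feet share edges with the feet of at least $K_1$ bundles of $\mathcal T$ of class at least $g$, counting itself.

Let $M_g$ be the number of bundles of $\mathcal T$ of class at least $g$. Each has at most two feet, so it is counted by at most $2K_0$ bundles of class $g$. Hence at most $2K_0M_g/K_1$ bundles of class $g$ are crowded. By (G3), the crowded bundles cost at most
$$\frac{2K_0}{K_1}\sum_{g\in\Gamma}gM_g\le\frac{4K_0}{K_1}\sum_{b\in\mathcal T}\hat c(b)\le\frac{4BK_0}{K_1}\,\mathrm{OPT}=\eta\,\mathrm{OPT}.$$

Dissolve them. Each edge now lies in the feet of fewer than $K_1$ surviving bundles, since otherwise one of lowest class among them would be crowded. It also lies in at most four stems. So $\mathcal I\cup\mathcal E$ has width at most $K_1+4$, and we set $p=K_1+7$.

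**The total cost.** One bundle for each optimal link costs at most $\mathrm{OPT}$. The copies and the separate intervals add at most $24\eta\,\mathrm{OPT}$. We dissolved bundles of optimal links with total cost at most $(1+32+1)\eta\,\mathrm{OPT}$, and dissolving a bundle adds at most twice its cost. The cover therefore costs at most $(1+92\eta)\mathrm{OPT}$, which proves Lemma 2.1. ∎
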